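\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\eps{\varepsilon}
\newcommand\KY{\mathrm{KY}}
\newcommand\tpi{\tilde\pi}

\title{Sampling context-free paths and trees\\at the Knuth--Yao bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact sampler for the trees of size~$n$ of any context-free grammar
with rational weights. On average, it reads at most $H+2+1/n$ random bits,
where $H$ is the entropy, and performs $O(n/\log n)$ operations on words of
$\Theta(\log n)$ bits. Neither the constant~$2$ nor the order of the time can
be improved. For uniform distributions, such as the one on $m$-Dyck paths, we
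use fewer than $H+2$ bits. After a precomputation, whose result is a single
bit in the uniform case, we attain exactly the minimum of Knuth and Yao. The
best earlier sampler for these classes uses $H+o(H)$ bits and linear time.
\end{abstract}

\section{Introduction}

Many families of lattice paths and trees are generated by an unambiguous
context-free grammar. An example is given by the $m$-Dyck paths, the
nonnegative paths from height~$0$ to height~$0$ with steps $\mathbf u=+1$ and
$\mathbf d=-m$, which obey the rule
$D\to\epsilon\mid(\mathbf uD)^m\mathbf dD$. Others are Motzkin and Schr\"oder
paths, excursions with any finite set of integer steps, and plane trees with
degrees in a finite set. We want to draw such an object of size~$n$, with
exactly the prescribed distribution, from fair random bits.

Knuth and Yao \cite{ky} determined the least average number of bits needed for
a given distribution. It lies in $[H,H+2)$, where $H$ is the entropy. In the
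uniform case it is reached by drawing a rank \cite{lumbroso} and unranking it
\cite{cover,ryabko}, but this involves integers with $\Theta(n)$ digits, and
the known algorithms are superlinear. The question is how many bits one has to
give up in exchange for speed.

\bigskip

The recursive method \cite{fzv,dz} treats every grammar in superlinear time.
Devroye's algorithm \cite{devroye} treats simple families of trees with
linearly many arithmetic operations and $O(n\log n)$ bits. For $m$-Dyck paths,
Bacher \cite{bacher} used a folding bijection to obtain linear time and
$H+o(H)$ bits. Sportiello \cite{sportiello} reached linear time and $O(H)$
bits for irreducible grammars. Recently, Bodini and Durand \cite{bd-trees}
obtained linear time and $H+o(H)$ bits for every well-founded grammar whose
entropy is of order~$n$. They rely on their sampler for words with given
letter counts \cite{bd-words}, which exceeds the entropy by a factor
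$1+O(1/\log n)$. When the successive steps have explicit rational
probabilities, as for Dyck paths, the randomness recycling of Draper and Saad
\cite{ds} (see also \cite{dhs}) gives $H+O(\log n)$ bits with $O(n)$ word
operations.

We show that essentially no bits need be given up. For every grammar with
rational weights and every size, with no condition of irreducibility,
periodicity or growth, we sample in expected time $O(n/\log n)$ on a word
machine, which amounts to $O(n)$ bit operations. The average number of random
bits is:
\begin{itemize}
\item at most $H+2+1/n$, without precomputation (Theorem~\ref{thm:main});
\item less than $H+2$ in the uniform case, again without precomputation
(Theorem~\ref{thm:opt});
\item exactly the Knuth--Yao minimum after a polynomial-time precomputation,
of which only one bit is kept in the uniform case (Theorem~\ref{thm:opt}).
\end{itemize}
We do not remove the precomputation from the last statement.
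Proposition~\ref{prop:sign} shows that doing so, even for regular languages,
would give an equally fast test for the sign of the $n$th term of any integer
linear recurrence. The grammar is fixed throughout, and we make no attempt to
keep the constants small.

Several of our tools are known. Cutting a tree at a canonical middle node
comes from parallel computation \cite{vsbr}. Nested intervals with rounded
lengths come from arithmetic and enumerative coding \cite{rl,immink} and the
interval algorithm \cite{hh}. Our exchange operation is a form of the
refinement of optimal trees in \cite{ky}. Approximate arithmetic with a rare
exact fallback is used in \cite{dz,bs}. The periodic asymptotics of reducible
grammars are due to Banderier and Drmota \cite{bd}. What we add is a way of
combining these tools in which rounding wastes almost no bits, or none, and in
which random bits are read by whole words without ever reading too many.

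\bigskip

Section~\ref{sec:defs} fixes the objects and the model.
Section~\ref{sec:split} reduces a tree to $O(n/\log n)$ choices.
Section~\ref{sec:random} gives the general sampler and Section~\ref{sec:opt}
the optimal one. Section~\ref{sec:count} supplies the estimates on counting
sequences that both of them use.

\section{Definitions}\label{sec:defs}

A \emph{grammar} has finitely many nonterminals, among them a start
symbol~$S$, and finitely many rules of the form $A\to BC$ or $A\to\bullet$.
Distinct rules may have the same two sides. Each rule has a positive rational
weight. A \emph{tree} of type~$A$ is a derivation tree with root~$A$. A
\emph{context} of type $(A,B)$ is such a tree in which exactly one leaf, the
hole, is an unexpanded~$B$. The \emph{size} of a tree or context is its number
of leaves~$\bullet$, and its \emph{weight} is the product of the weights of
its rules. Let $Z_\tau(\ell)$ be the total weight of the objects of
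type~$\tau$ and size~$\ell$. Note that $Z_\tau(\ell)\le2^{O(\ell)}$.

We assume $Z_S(n)>0$. Our target~$\mu$ is the distribution on the trees of
type~$S$ and size~$n$ that is proportional to the weight, and $H$ is its
entropy. Multiplying all weights by a constant does not change~$\mu$, so we
take them to be integers. In the \emph{uniform case} all weights are~$1$, and
$H=\log N$ with $N=Z_S(n)$. Logarithms are in base~$2$.

Each rule also carries fixed words, to be printed before, between and after
its subtrees. A sampler outputs the resulting \emph{code} of the tree. The
usual elimination of empty and unit rules, keeping parallel rules distinct,
puts any well-founded context-free specification in this form, the code being
the preorder listing of the original tree. For an unambiguous language, the
code can be the generated word.

\bigskip

We use a random access machine with words of $\Theta(\log n)$ bits and the
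usual arithmetic and logical instructions. The output is packed into words.
One instruction draws any requested number of random bits up to a word, and
all the bits drawn are counted. The \emph{cost} of a sampler is the expected
number of bits it draws. Multiplying, dividing and finding the leading digit
of $O(\log n)$-bit integers reduce to $O(1)$ additions, shifts and lookups in
tables of size $O(\sqrt n)$. Hence time $O(n/\log n)$ also gives $O(n)$ bit
operations in the model of \cite{bd-words}.

Write $x\in[0,1]$ as $\sum_{j\in J}2^{-j}$, with $J$ finite if possible, and
set $\nu(x)=\sum_{j\in J}j2^{-j}$. The theorem of Knuth and Yao \cite{ky}
states that the least cost of an exact sampler for~$\mu$ is
\[\KY(\mu)=\sum_t\nu(\mu(t)),\qquad\text{and that}\quad H\le\KY(\mu)<H+2.\]
We need the inequality behind the upper bound in the following form.

\begin{lemma}\label{lem:nu}
If $x=\sum_{j\in J}2^{-j}>0$ for a finite or infinite set~$J$, then
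$\sum_{j\in J}j2^{-j}\le x(\log(1/x)+2)$.
\end{lemma}

\begin{proof}
Let $p_1>p_2>\dotsb$ be the numbers $2^{-j}/x$. We must show that their
entropy is at most~$2$. By Gibbs' inequality it is at most $\sum_iip_i$. This
is the sum of the tails $p_i+p_{i+1}+\dotsb$, and each tail is at most half of
the previous one.
\end{proof}

A \emph{cell} of \emph{depth}~$j$ is an interval $[i2^{-j},(i+1)2^{-j})$ with
$i$ an integer. Intervals whose lengths are nonincreasing powers of two, laid
end to end from~$0$, are cells. The \emph{significant digits} of a number are
its binary digits from the first~$1$ to the last~$1$. We always assume that
$n$ exceeds a constant depending on the grammar. For smaller~$n$ we use the
sampler of \cite{ky} itself.

\section{The splitting bijection}\label{sec:split}

We first cut every tree and every context into three parts around one rule.

\begin{proposition}\label{prop:split}
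Grafting gives the following bijections, where $i_1+i_2+i_3=\ell$. In both,
the weight of the object is the product of the weights of the rule and of the
three parts.
\begin{enumerate}
\item Trees of type~$A$ and size $\ell\ge2$ correspond to: a context of type
$(A,B)$ and size $i_1<\ell/2$, a rule $B\to CD$, and trees of types $C$
and~$D$ with sizes $i_2,i_3\le\ell/2$.
\item Contexts of type $(A,E)$ and size $\ell\ge1$ correspond to: a context of
type $(A,B)$ and size $i_1\le\ell/2$, a rule $B\to CD$ or $B\to DC$ in which
this occurrence of~$C$ is marked, a tree of type~$D$ and size~$i_2$, and a
context of type $(C,E)$ and size $i_3<\ell/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In a tree, the nodes whose subtree has size greater than $\ell/2$ form a path
from the root. The conditions say that we cut at its last node. A context is a
sequence of \emph{steps} from the root to the hole, each made of a rule, a
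side and a tree hanging on the other side. The conditions say that we cut at
the step where the accumulated size first exceeds $\ell/2$.
\end{proof}

Fix a small constant $\delta>0$ and let $s=\lfloor\delta\log n\rfloor$. A
\emph{task} is a pair $(\tau,\ell)$ with $Z_\tau(\ell)>0$ and $\ell\le n$. If
$\ell\le s$, its \emph{choices} are the objects of type~$\tau$ and
size~$\ell$. Otherwise, a choice consists of the rule (with its mark) and the
types and sizes of the three parts, and it creates three new tasks. The
probability~$\pi_c$ of a choice~$c$ is the fraction of $Z_\tau(\ell)$ that it
accounts for.

Starting from $(S,n)$, we carry out the tasks generation by generation, from
left to right. The possible histories form a \emph{decision tree}. By
Proposition~\ref{prop:split}, its leaves are the trees~$t$ of type~$S$ and
size~$n$, and $\mu(t)$ is the product of the $\pi_c$ along the branch. For a
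node~$v$, we write $\mu(v)$ for the total probability of the leaves below it.

\begin{lemma}\label{lem:tasks}
Every history has $O(\log n)$ generations and $O(n/\log n)$ tasks. The sum of
$\sqrt\ell$ over its tasks of size $\ell>n^\delta$ is $O(n^{1-\delta/2})$.
Given the history, the code of the tree can be written in time $O(n/\log n)$.
\end{lemma}

\begin{proof}
The size is at least halved from a task to its children, except from a context
to its tree part. This bounds the number of generations. It also shows that,
among the tasks with size in $(y,2y]$, no tree descends from another tree and
no context from another context. There are therefore at most $2n/y$ such
tasks. Summing over $y=s,2s,4s,\dotsc$ and over $y=n^\delta,2n^\delta,\dotsc$
gives the next two claims.

The code of a context has two halves, one on each side of the hole. A
recursive traversal prints the code while visiting each task at most twice.
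The code of an object of size at most~$s$ fits in $O(1)$ words.
\end{proof}

The numbers $\pi_c$ are too long to be used directly. Call a task \emph{small}
if $\ell\le n^\delta$ and \emph{large} otherwise. The following is proved in
Section~\ref{sec:count}.

\begin{proposition}\label{prop:round}
If $\delta$ is small enough, the following holds for every constant $b>0$,
with $\eps=n^{-b}$. There are an integer $K=O(\log n)$ with $2^{-K}\le\eps$
and, for every task, a numbering of its choices and a probability
distribution~$\tpi$ on them, such that
\[\tpi_c\in2^{-K}\mathbb N,\qquad\tpi_c\le(1+\eps)\pi_c.\]
Let $F(c)=\tpi_1+\dots+\tpi_c$. After a setup in time $O(\sqrt n)$, one can
evaluate $F(c)$, retrieve the choice numbered~$c$, or find the~$c$ with
$F(c-1)\le y<F(c)$ for a given $O(\log n)$-bit rational $y\in[0,1)$, in time
$O(1)$ for a small task and $O(\sqrt\ell)$ for a large one. For a small task,
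$\tpi_1$ is the largest of the~$\tpi_c$.

Moreover, a number $N^+$ with $O(\log n)$ significant digits and
$Z_S(n)\le N^+\le(1+\eps)Z_S(n)$ can be computed in polylogarithmic time.
\end{proposition}

\section{Random sampling}\label{sec:random}

Each of our samplers has a rarely used slow branch, which computes with exact
rationals of $O(n)$ digits in time $O(n^a)$. The exponent $a\ge2$ does not
depend on the constant~$b$ of Proposition~\ref{prop:round}, which only affects
constant factors. We may therefore set $\eps=n^{-2a-1}$.

We give a \emph{mass} $q(v)$ to each node of the decision tree. The root has a
mass $q_0>0$ with at most $2K+1$ significant digits. The \emph{unit} of a node
of mass $q>0$ is the power of two~$u$ such that $Q=q/u$ lies in
$[2^{2K},2^{2K+1})$. Its child~$c$ receives the interval
\begin{equation}\label{interval}
\bigl[\,u\lceil QF(c-1)\rceil,\ u\lceil QF(c)\rceil\,\bigr),
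\end{equation}
and its mass $q_c$ is the length of this interval. Nodes below a node of
mass~$0$ have mass~$0$. By induction $Q$ is an integer, so the intervals
partition $[0,q)$. If $\tpi_c=0$ then $q_c=0$. Otherwise
$u\le2^{-K}\tpi_cq$, so that in all cases
\begin{equation}\label{onestep}
q_c\le(1+\eps)\,\tpi_c\,q.
\end{equation}
A branch has at most $n$ steps and $(1+\eps)^{2n}\le1+4n\eps$. Every leaf thus
satisfies
\begin{equation}\label{dominate}
q(t)\le(1+4n\eps)\,q_0\,\mu(t).
\end{equation}

At a node of mass~$q$, the sampler holds a real number $x\in[0,q)$ whose
digits are revealed on demand. The revealed digits determine a cell, which is
always contained in $[0,q)$ and has length at least~$u$. Thus the state fits
in $O(1)$ words. There are two ways to move to a child.

\bigskip

A \emph{direct step} reveals $x$ to precision~$u$, which takes at most $2K+1$
new digits. It finds the interval \eqref{interval} containing~$x$, which is
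the one with $F(c-1)\le\lfloor x/u\rfloor/Q<F(c)$, and subtracts its left end
from~$x$. For a small task this takes time $O(1)$, but it may reveal digits
that are never needed.

\bigskip

A \emph{careful step} is made of \emph{exchanges}. An exchange chooses between
two masses $q'$ and~$q''$, given $x\in[0,q'+q'')$. List the maximal cells of
$[0,q')$ and of $[0,q'')$ together, by decreasing length. There is one for
each digit~$1$ of $q'$ or~$q''$. Lay copies of them end to end from~$0$; the
copies are cells that tile $[0,q'+q'')$. Find the copy containing~$x$ by
trying the lengths in decreasing order, revealing $x$ only to the precision
being tried. Then translate this copy, and~$x$ with it, back onto its
original, which belongs to $q'$ or to~$q''$.

The careful step first performs an exchange between child~$1$ and the set of
all other children. If the latter is chosen, it halves the range of children
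by $O(\log n)$ further exchanges until one remains. The mass of a range of
children is given by \eqref{interval}.

\bigskip

A direct step is harmless when enough randomness remains to be used later. To
measure this, let the \emph{reserve} of a task be the sum of $1-\tpi_1$ over
the small tasks that follow it in its generation. All reserves of a generation
are computed in one backward pass.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{Random tree of size $n$}\label{algo}
choose $\kappa$ with $4n\eps\le2^{-\kappa}<8n\eps$ and set
$q_0\leftarrow1-2^{-\kappa}$\;
let $x\in[0,1)$ be the real number whose digits are the random bits\;
reveal digits until a $0$ appears or $\kappa$ digits have been
revealed\label{line:start}\;
\If{no $0$ has appeared}{
  \Return a tree $t$ drawn with probability
  $2^\kappa(\mu(t)-q(t))$\label{line:slow}\;
}
\ForEach{task, generation by generation, starting from $(S,n)$}{
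  \leIf{its reserve is at least $2K+2$}{make a direct step}{make a careful
  step}
}
\Return the tree reached\;
\end{algorithm}

\begin{theorem}\label{thm:main}
For every grammar, Algorithm~\ref{algo} returns a tree with
distribution~$\mu$. Its expected time is $O(n/\log n)$, including the setup,
and its cost is at most $H+2+1/n$.
\end{theorem}

Both bounds are sharp. If $H$ is of order~$n$, merely drawing the bits takes
time $\Omega(n/\log n)$. For the regular language
$\{\mathbf a,\mathbf b\}^*\cup\mathbf c^*$, we have $N=2^n+1$, and the digits
of $1/N$ in positions $n+1,\dotsc,2n$ are all~$1$. Hence
$\KY(\mu)\ge\sum_{j=n+1}^{2n}j2^{n-j}=H+2-o(1)$.

The proof rests on two lemmas, which concern the runs that avoid
Line~\ref{line:slow}. Let $\lambda(x,q)$ be the depth of the maximal cell of
$[0,q)$ containing~$x$, so that $\int_0^q\lambda(x,q)\,dx=\nu(q)$.

\begin{lemma}\label{lem:uniform}
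Each node~$v$ is reached with probability $q(v)$, and $x$ is then uniform on
$[0,q(v))$. The same holds for the ranges of children met within a careful
step.
\end{lemma}

\begin{proof}
After Line~\ref{line:start}, the number $x$ lies in $[0,q_0)$ exactly when
a~$0$ has appeared. The kind of step made at a node depends only on that node.
Each direct step or exchange is a piecewise translation from $[0,q)$ onto the
disjoint union of the intervals $[0,q')$ of its outcomes, so it preserves
Lebesgue measure. When $j$ digits have been revealed, the translation applied
is a multiple of $2^{-j}$. The unrevealed digits of~$x$ therefore remain the
undrawn random bits.
\end{proof}

\begin{lemma}\label{lem:depth}
If the run ends at the leaf~$t$ with final value~$x$, then it has drawn at
most $\lambda(x,q(t))$ bits.
\end{lemma}

\begin{proof}
Let $j$ be the number of digits revealed so far and $\lambda$ the current
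value of $\lambda(x,q)$. After Line~\ref{line:start}, we have $j=\lambda$. In
an exchange, the new value $\lambda'$ is the depth of the copy
containing~$x$. This copy is a cell contained in the old interval, so
$\lambda'\ge\lambda$. Moreover, $j$ becomes $\max(j,\lambda')$. This settles
the runs without direct steps.

Otherwise, consider the last direct step, made at a node of mass~$q$ and
unit~$u$. Just after it, $j=\log(1/u)$. Only exchanges follow, so the final
value of~$j$ is at most the larger of $\log(1/u)$ and the final~$\lambda$. The
small tasks counted in the reserve are all carried out before the end. By
\eqref{onestep} and $\tpi_c\le\tpi_1\le e^{-(1-\tpi_1)}$, we get
\[q(t)\le(1+\eps)^n\,q\,e^{-(2K+2)}\le2\cdot2^{2K+1}u\cdot2^{-(2K+2)}=u.\]
Hence the final $\lambda$ is at least $\log(1/q(t))\ge\log(1/u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{dominate} and the choice of~$q_0$, we have $q(t)\le\mu(t)$. The
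differences add up to $2^{-\kappa}$, so Line~\ref{line:slow} draws from a
probability distribution. By Lemma~\ref{lem:uniform}, the output is~$t$ with
probability $q(t)+(\mu(t)-q(t))=\mu(t)$.

To execute Line~\ref{line:slow}, we descend the decision tree, choosing each
child~$v$ with probability proportional to $\mu(v)-q(v)$ by the sampler of
\cite{ky}. These numbers are computed exactly in polynomial time. There are
$O(n/\log n)$ choices, each among polynomially many children, so this takes
$O(n)$ bits and time $O(n^a)$ on average. The line is reached with probability
less than $8n\eps$. It thus contributes $O(1)$ to the expected time and
$O(n^2\eps)\le1/n$ to the cost.

By Lemmas~\ref{lem:uniform}, \ref{lem:depth} and~\ref{lem:nu}, the other runs
contribute to the cost at most
\[\sum_t\nu(q(t))\le\sum_tq(t)\Bigl(\log\frac1{q(t)}+2\Bigr)
\le\sum_t\mu(t)\Bigl(\log\frac1{\mu(t)}+2\Bigr)=H+2,\]
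since $y(\log(1/y)+2)$ is increasing on $[0,1]$.

It remains to bound their time. Consider an exchange with total mass~$q$. The
copies of length at most~$y$ have total length less than $4y$, and $x$ is
uniform on $[0,q)$. Starting from the largest power of two not exceeding~$q$,
more than $i$ lengths are tried with probability at most $2^{2-i}$. So an
exchange takes expected time $O(1)$ once its two masses are known.

By Lemma~\ref{lem:tasks}, the large tasks take expected time
$O(n^{1-\delta/2}\log n)$ in total. A direct step on a small task takes time
$O(1)$. In a careful step, child~$1$ is chosen with probability
$\lceil Q\tpi_1\rceil/Q\ge\tpi_1$. On a small task, the expected time is
therefore $O(1+(1-\tpi_1)\log n)$. The careful steps of a generation form a
final segment of it, whose first task has reserve less than $2K+2$. The sum of
$1-\tpi_1$ over the small tasks of this segment is thus less than $2K+3$.
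Summing over the $O(\log n)$ generations, we obtain the expected time
$O(n/\log n+\log^3n)$.
\end{proof}

\section{Optimal random sampling}\label{sec:opt}

Algorithm~\ref{algo} follows the binary digits of $q(t)$, which are not those
of $\mu(t)$. We now remove this discrepancy.

\begin{theorem}\label{thm:opt}
For every grammar, there are exact samplers for~$\mu$, with expected time
$O(n/\log n)$, having the following costs.
\begin{enumerate}
\item In the uniform case, less than $\log N+2$, without precomputation.
\item In the uniform case, exactly $\KY(\mu)$, given one additional input bit
that depends only on~$n$ and is computable in polynomial time.
\item For arbitrary weights, exactly $\KY(\mu)$, after a deterministic
polynomial-time precomputation that depends only on~$n$.
\end{enumerate}
\end{theorem}

For instance, for fixed~$m$, a uniform $m$-Dyck path with $k$ down steps is
drawn in expected time $O(k/\log k)$ at a cost less than
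$\log\bigl(\frac1{mk+1}\binom{(m+1)k}k\bigr)+2$.

The first ingredient is a fast unranking that misses a few trees.

\begin{lemma}\label{lem:inject}
In the uniform case, one can compute from $N^+$ an integer
$M\ge(1-8n\eps)N$ with $O(\log n)$ significant digits, for which there is an
injection~$\varphi$ from $\{0,\dotsc,M-1\}$ to the trees, computable in time
$O(n/\log n)$. Both the set of all trees and the complement of the image
of~$\varphi$ can be unranked in polynomial time.
\end{lemma}

\begin{proof}
Let $q_0$ be $(1-6n\eps)N^+$ rounded down to $2K+1$ significant digits. It
lies between $(1-8n\eps)N$ and $(1-4n\eps)N$, so \eqref{dominate} gives
$q(t)\le1$ for all~$t$. The points $x\in[0,q_0)$ that direct steps lead to a
node~$v$ form a half-open interval $I(v)$ of length $q(v)$. Hence $I(t)$
contains at most one integer. Let $M=\lceil q_0\rceil$ and let $\varphi(x)$ be
the leaf reached from the integer~$x$. The time follows from
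Lemma~\ref{lem:tasks}.

There are $N\mu(v)$ trees below a node~$v$. The number of them in the image
of~$\varphi$ is the number of integers in $I(v)$. Both counts are computable
in polynomial time, so either set is unranked by descending the decision tree.
\end{proof}

The second ingredient arranges the cells of an optimal sampler so that almost
all of them are decoded by~$\varphi$. Suppose that the trees are divided into
polynomially many classes, where class~$i$ has $N_i$ trees, each of
probability~$\mu_i$. Suppose that $N_i$ and $\mu_i$ are computable in
polynomial time, and that each class has $M_i$ and~$\varphi_i$ as in
Lemma~\ref{lem:inject}.

\begin{lemma}\label{lem:cells}
Let $p_i\in[0,\mu_i]$ be numbers with $O(\log n)$ significant digits. Assume
that $\sum_iN_i(\mu_i-p_i)=O(n^{-a})$, and that $N_ip_i$ is either zero or at
least $n^{-O(1)}$. Then there is an exact sampler for~$\mu$ with cost
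\[\sum_iN_i\bigl(\nu(p_i)+\nu(\mu_i-p_i)\bigr).\]
Its expected time is $O(n/\log n)$, after a setup of polylogarithmic time per
class.
\end{lemma}

\begin{proof}
Give each tree of class~$i$ a cell of depth~$j$ for every digit~$1$ in
position~$j$ of~$p_i$, and another for every such digit of $\mu_i-p_i$. Call a
cell \emph{fast} if it comes from~$p_i$ and its tree is in the image
of~$\varphi_i$. Lay the fast cells from~$0$ rightwards, sorted by increasing
depth, then by class, then in the order given by~$\varphi_i$. Lay the other
cells from~$1$ leftwards, by increasing depth, then by class, origin and rank
of the tree. The total length is~$1$, so we obtain a tiling of $[0,1)$ by
cells, up to a null set. The sampler reveals a uniform $x\in[0,1)$ down to the
depth of its cell and returns the tree of that cell. It is exact and has the
stated cost.

The fast cells form blocks indexed by $(i,j)$, of length $M_i2^{-j}$. Each
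length is at least $n^{-O(1)}$ and has $O(\log n)$ significant digits, so the
endpoints of the blocks are multiples of $2^{-O(\log n)}$. The setup lists
them. We reveal digits one at a time until $x$ is known to lie in a given
block or to the right of all blocks. This never goes beyond the depth of the
cell of~$x$, and it takes time $O(\log^2n)$ by binary search. If $x$ lies in
the block $(i,j)$, with left end~$L$, we reveal it by whole words down to
depth $j=O(n)$ and return $\varphi_i(\lfloor2^j(x-L)\rfloor)$.

The remaining zone has length at most
$8n\eps+\sum_iN_i(\mu_i-p_i)=O(n^{-a})$. There we compute exactly, depth after
depth, and finish with one of the slow unrankings. Down to any depth $O(n)$
this takes time $O(n^a)$. The cells deeper than~$j$ have total length at most
$2^{O(n)-j}$, and depth~$j$ is processed in time polynomial in $n$ and~$j$.
This zone therefore contributes $O(1)$ to the expected time.
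\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
In the uniform case we use a single class. Choose $k$ with
$n^a\le2^k/N^+<2n^a$ and set
\[\theta=N2^{-k},\qquad p=2^{-k}\lfloor2^k/N^+\rfloor.\]
Then $n^{-a}/4\le\theta\le n^{-a}$, so $\eps\le\theta^2$. We also have
$0\le1/N-p<2^{-k}+\eps/N$, so Lemma~\ref{lem:cells} applies to~$p$. There are
two cases.
\begin{itemize}
\item If $1/N-p<2^{-k}$, then $p$ is a truncation of the binary expansion of
$1/N$. The cost is $N\nu(1/N)=\KY(\mu)<\log N+2$.
\item Otherwise $1/N=y+z$, with $y=p+2^{-k}$ and $0\le Nz<\theta^2$. In
particular $z<2^{-k}$, and $\nu(1/N-p)=k2^{-k}+\nu(z)$. We apply
Lemma~\ref{lem:nu} to~$y$, written as the digits of~$p$ followed by
$\sum_{j>k}2^{-j}$, and get
\[\nu(p)+(k+2)2^{-k}\le y(\log(1/y)+2).\]
Applying the lemma also to~$z$, we see that the cost is at most
$\log N+2+h(Nz)-2\theta$, where $h$ is the binary entropy function. Since
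$h(Nz)\le2\sqrt{Nz}<2\theta$, the cost is less than $\log N+2$.
\end{itemize}
This proves the first statement. In the second case, $y$ is a truncation of
$1/N$, so using $y$ in place of~$p$ gives the cost $\KY(\mu)$. The additional
bit says which case holds, and is found by computing~$N$. This proves the
second statement.

For the third, we class the trees by weight. With $R$ rules, the objects of
size at most~$n$ have at most $(2n+1)^R$ different weights. Refine each task
by prescribing the weight of its object, and each choice that splits by
prescribing the weights of the three parts. The choices now have probabilities
proportional to numbers of objects, and Lemma~\ref{lem:tasks} still holds.
There are polynomially many tasks and choices. We can thus tabulate all of
them in polynomial time, as is done for small tasks in the proof of
Proposition~\ref{prop:round}. The proof of Lemma~\ref{lem:inject} then applies
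to each class, with $N^+=N_i$.

Let $p_i=0$ if $N_i\mu_i\le n^{-a}(2n+1)^{-R}$. Otherwise, let $p_i$ be
$\mu_i$ truncated to $\lceil a\log n\rceil+1$ significant digits. Then
$\nu(p_i)+\nu(\mu_i-p_i)=\nu(\mu_i)$, and Lemma~\ref{lem:cells} gives the cost
$\KY(\mu)$.
\end{proof}

The additional bit is needed because $\KY(\mu)$ jumps by almost~$2$ when $N$
passes a power of two. The next result shows that this difficulty is faced by
every sampler. It is a reduction, not a lower bound, but we know no way to
find the sign in question in time $O(n/\log n)$.

\begin{proposition}\label{prop:sign}
For every integer linear recurrence sequence $(u_n)$, there is a regular
language with the following property. Any exact uniform sampler for its words
of length~$n$, with cost at most $\KY(\mu)+1/2$ and expected time $T(n)$,
yields a randomized test of whether $u_n>0$, with bounded error and expected
time $O(T(n))$.
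\end{proposition}

\begin{proof}
For $n\ge1$, we can write $u_n=f_n-g_n$, where $f_n$ and $g_n$ count the words
of length~$n$ in two regular languages \cite{ss}. Let their alphabets have at
most $2^{r-1}$ letters. Take the complement of the second language within an
alphabet of $2^r$ letters, and add the first language, written with other
letters. Then $N=2^{rn}+u_n$, with $|u_n|\le2^{(r-1)n}$.

An exact sampler always draws at least $\log N$ bits, since a run with $j$
bits has probability $2^{-j}$. If $u_n>0$, it always draws more than $rn$
bits. If $u_n\le0$, it always draws at least $rn$ bits, and
$1/N=2^{-rn}+z$ with $0\le Nz\le2^{-n}$. Lemma~\ref{lem:nu} then gives
$\KY(\mu)\le rn+o(1)$, so exactly $rn$ bits are drawn with probability at
least $1/2-o(1)$. It suffices to run the sampler a few times and count its
bits.
\end{proof}

\section{Properties of the counting sequences}\label{sec:count}

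It remains to prove Proposition~\ref{prop:round}. For large tasks we replace
the counting sequences by their asymptotic expansions. The leading term below
is due to Banderier and Drmota \cite{bd}. As we need every order, we include a
proof, which follows the usual Perron--Frobenius argument.

\begin{proposition}\label{prop:asymp}
There is an integer $d\ge1$ such that, for every type~$\tau$ and every
residue~$r$ modulo~$d$, either $Z_\tau(\ell)=0$ for all large $\ell\equiv r$,
or, for every~$J$,
\begin{equation}\label{expansion}
Z_\tau(\ell)=\beta^\ell\Bigl(\sum_{0\le j<J}c_j\ell^{\alpha-j/e}
+O(\ell^{\alpha-J/e})\Bigr)\qquad(\ell\to\infty,\ \ell\equiv r).
\end{equation}
Here $\beta>0$ is algebraic, $\alpha$ is rational, $e$ is a positive integer
and $c_0>0$. Each $c_j$ is a real number computable in time polynomial in the
number of digits required.
\end{proposition}

\begin{proof}
Contexts of positive size are themselves the trees of a grammar: a context is
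a step followed by a context, and the last step is merged with the root rule
of its hanging tree. It is thus enough to treat trees.

If contexts of type $(A,A)$ and positive size exist, their sizes form an
additive semigroup. Let $d$ be a common multiple of the greatest common
divisors of these semigroups. Each of them then contains two consecutive
multiples of~$d$.

Let $f_{A,r}(z)=\sum_{\ell\equiv r}Z_A(\ell)z^\ell$, and discard the series
that are zero. The others are algebraic over $\mathbb Q(z)$, and the rules
give a system of quadratic equations with nonnegative coefficients for them.
If $f'$ occurs in the equation of~$f$, then $f$ dominates some $cz^if'$ with
$c>0$, coefficient by coefficient. We claim that, if $f$ has finite radius of
convergence~$\rho$, then $f$ is analytic at each point~$z_0$ with $|z_0|=\rho$
and $z_0^d\ne\rho^d$.

We argue by induction on the strongly connected components of the dependency
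graph. The series of lower components on which $f$ depends have radius at
least~$\rho$, so they are analytic at~$z_0$. If the component of~$f$ has no
cycle, we are done. Otherwise, let $\mathbf y$ be the vector of its series,
which all have radius~$\rho$. Let $\mathbf J(z)$ be the Jacobian matrix of
their equations with respect to~$\mathbf y$, evaluated at the solution. It is
irreducible, and its entries count steps by size.

For $0<x<\rho$, differentiating the equations gives
$\mathbf y'(x)\ge\mathbf J(x)\mathbf y'(x)$ with $\mathbf y'(x)>0$. So
$\mathbf J(x)$ has spectral radius at most~$1$, and the product of its entries
along any cycle is at most~$1$. The nonzero entries increase with~$x$ and each
lies on a cycle, so they are bounded. Hence $\mathbf J(\rho)$ is finite and
has spectral radius at most~$1$.

Suppose that $\mathbf J(z_0)v=v$ with $v\ne0$. Then
$|v|\le\mathbf J(\rho)|v|$. Multiplying by a positive left Perron vector shows
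that equality holds, and irreducibility gives $|v|>0$. By equality in the
triangle inequality, a step of size~$i$ from $f$ to~$f'$ satisfies
$(z_0/\rho)^i\,v_{f'}/|v_{f'}|=v_f/|v_f|$. So $(z_0/\rho)^i=1$ for the total
size~$i$ of any closed sequence of steps. If $f=f_{A,r}$, every context of
type $(A,A)$ with size divisible by~$d$ gives such a sequence from $f$ to~$f$.
Two consecutive multiples of~$d$ occur, whence $z_0^d=\rho^d$, a
contradiction. Therefore $I-\mathbf J(z_0)$ is invertible.

If the equations are linear in~$\mathbf y$, solving them proves the claim. If
not, an entry of~$\mathbf J$ dominates a positive multiple of a series of the
component. That series converges at~$\rho$, and by domination so do the
others. Then $\mathbf y$ is continuous on the closed disk, and the implicit
function theorem at $(z_0,\mathbf y(z_0))$ proves the claim.

We may now write $f_{A,r}(z)=z^rg(z^d)$, where the algebraic series~$g$ is
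either a polynomial or has a single singularity $\sigma>0$ on its circle of
convergence. In the latter case, singularity analysis applies
\cite[Theorems~VI.1 and~VII.8]{fs}: the coefficients of~$g$ have a complete
asymptotic expansion, obtained term by term from the Puiseux expansion of~$g$
at~$\sigma$. This gives \eqref{expansion}. Each $c_j$ is a finite sum of
algebraic numbers divided by values of $\Gamma$ at rational points, hence is
computable in polynomial time. The expansion is nonzero because $\sigma$ is a
singularity, and its first coefficient is positive because
$Z_A(\ell)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
The number $N^+$ is obtained from finitely many terms of \eqref{expansion}.

For each task we construct a distribution $\pi'\le(1+\eps/3)\pi$ whose nonzero
values are at least $n^{-O(1)}$. We then round its cumulative sums down to
multiples of $2^{-K}$. This keeps the zeros and changes the other values by
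less than $2^{-K}$. For a large enough $K=O(\log n)$, the result satisfies
$\tpi\le(1+\eps/3)\pi'\le(1+\eps)\pi$.

\medskip\noindent\emph{Small tasks.}
There are $n^{O(\delta)}$ small tasks and choices, and we compute all their
probabilities exactly. In a task with $r$ choices, we discard those of
probability less than $\eps/(4r)$ and normalize, which gives~$\pi'$. After
rounding, we sort the choices by decreasing~$\tpi_c$ and tabulate them along
with~$F$.

To locate~$y$, it suffices to know $\lfloor2^Ky\rfloor$. We store the integers
$2^KF(c)$ in a trie in base $2^{\lceil\delta\log n\rceil}$. Each node is an
array holding, for each digit, a pointer to a child or else the answer common
to all queries with that prefix. The depth is $O(K/(\delta\log n))=O(1)$. The
whole setup takes time $n^{O(\delta)}$, where the constant in the exponent
depends only on the grammar. We choose $\delta$ to make this $O(\sqrt n)$.

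\medskip\noindent\emph{Large tasks.}
Let $(\tau,\ell)$ be large, so that $\eps\ge\ell^{-O(1)}$. Let $\beta$ be the
rate in \eqref{expansion} for $\tau$ and the residue of~$\ell$. The
\emph{shape} of a choice consists of its rule and mark, the types~$\tau_h$ of
its three parts, and the residues~$r_h$ of their sizes~$i_h$ modulo~$d$. There
are finitely many shapes. We number the choices by shape, then by~$i_1$, then
by~$i_2$, with dummy choices of probability zero for the invalid pairs in
$[0,\ell]^2$.

Fix a shape that occurs. Let $\beta_h$ be the rate of $(\tau_h,r_h)$, or $0$
if that sequence is eventually zero. We have $\beta_h\le\beta$. Indeed, if we
fix two of the parts and let the third range over all objects of its type and
residue, grafting is an injection into the objects of type~$\tau$ and size
congruent to~$\ell$. It shifts the size by a constant and multiplies the
weight by a constant.

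Put $z_h(i)=\beta^{-i}Z_{\tau_h}(i)$ for $0\le i\le\ell$ with $i\equiv r_h$.
For some constant $g>0$, all these numbers are at most $\ell^g$, and
$W=\beta^{-\ell}Z_\tau(\ell)$ lies in $[\ell^{-g},\ell^g]$. A choice whose
rule has weight~$w$ has probability $w\,z_1(i_1)z_2(i_2)z_3(i_3)/W$.

Let $\gamma=\eps\ell^{-3g-3}$ and $\eta=1/20$. We build rational
approximations $\tilde z_h$ such that, for each~$i$, one of the following
holds:
\begin{itemize}
\item $\tilde z_h(i)=0$ and $z_h(i)\le2\gamma$;
\item $\tilde z_h(i)\ge\gamma$ and $|\tilde z_h(i)/z_h(i)-1|\le\eps/50$.
\end{itemize}
For $i\le\ell^\eta$, we compute $Z_{\tau_h}(i)$ exactly by its recurrence, in
time $O(\ell^{4\eta})$. We then approximate $z_h(i)$ with $O(\log n)$ digits,
and replace the result by~$0$ if it is below~$\gamma$. For $i>\ell^\eta$ and
$\beta_h<\beta$, the value $z_h(i)$ is smaller than any fixed power of
$1/\ell$, and we put $\tilde z_h(i)=0$.

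For $i>\ell^\eta$ and $\beta_h=\beta$, the value $z_h(i)$ has the order of a
fixed power of~$i$, and exceeds $2\gamma$ if $g$ is large enough. The first
$J$ terms of \eqref{expansion} give it with relative error
$O(\ell^{-\eta J/e})$. We cut the range into $O(\ell^\eta\log\ell)$ intervals,
each contained in some $[i_0,i_0(1+\ell^{-\eta})]$. On each of them we replace
the powers of~$i$ by their Taylor polynomials of degree~$J$ at~$i_0$, which
adds a relative error $O(\ell^{-\eta J})$. Finally, we round the coefficients
to $O(\log n)$ digits. A large enough constant~$J$ gives the required
accuracy. In all cases, $\tilde z_h$ is piecewise polynomial, with bounded
degree and $O(\ell^\eta\log\ell)$ pieces.

Let $\pi'$ be proportional to
$w\,\tilde z_1(i_1)\tilde z_2(i_2)\tilde z_3(i_3)$ on the valid choices. Those
for which this product vanishes have total $\pi$-probability
$O(\ell^2\gamma\ell^{2g}/W)=O(\eps/\ell)\le\eps/50$. Hence
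\[\pi'\le\frac{(1+\eps/50)^3}{(1-\eps/50)^4}\,\pi\le(1+\eps/3)\pi,\]
and the nonzero values of~$\pi'$ are at least
$\gamma^3/(2\ell^g)\ge n^{-O(1)}$.

A cumulative sum of these products, split according to the shape and the three
pieces involved, consists of $O(\ell^{3\eta}\log^3\ell)$ sums. In each, a
polynomial of bounded degree is summed over the pairs $(i_1,i_2)$ with given
residues such that $i_1$, $i_2$ and $i_1+i_2$ lie in given intervals. After
cutting the range of~$i_1$ into at most three parts, the bounds on~$i_2$ are
affine in~$i_1$. Faulhaber's formula, applied twice, then evaluates the sum
exactly in polylogarithmic time. Thus $F(c)$ is computed from scratch in time
$O(\ell^{1/3})$, and a binary search locates~$y$ in time $O(\sqrt\ell)$.
\end{proof}

\end{document}
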